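\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{pro}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\g}{\widehat{\mathfrak{g}}}
\newcommand{\gk}{\g_\kappa}
\newcommand{\sW}{\mathscr{W}_\kappa}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wf}{{}^fW}
\newcommand{\cmu}{\check{\mu}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\calpha}{\check{\alpha}}
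\newcommand{\cbeta}{\check{\beta}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Drinfeld--Sokolov reduction by Ore localization]{The Drinfeld--Sokolov reduction of admissible representations by Ore localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\gk$ be an affine Lie algebra and $\sW$ its principal W-algebra. Dhillon computed the spectrally flowed Drinfeld--Sokolov reductions of the admissible $\gk$-modules, and so proved the Frenkel--Kac--Wakimoto conjecture for the plus reduction. We give a short algebraic proof of his theorem for all regular dominant highest weights and all spectral flows. Like the original, it starts from Arakawa's theorem on the minus reduction. Hecke categories and Whittaker sheaves are replaced by Cartan's homotopy formula and a calculation for $\fsl_2$. The theorem was also stated for singular dominant weights. We show that it is false there in general, and determine exactly when its nonvanishing clause holds.
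\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Feigin and Frenkel \cite{FF} defined the principal W-algebra $\sW$ of an affine Lie algebra $\gk$ as the cohomology of a BRST complex. With coefficients in any smooth $\gk$-module, the same construction gives a complex of $\sW$-modules, its plus Drinfeld--Sokolov reduction. Frenkel, Kac and Wakimoto \cite{FKW} studied this functor $\Psi^+$ together with a variant $\Psi^-$, the minus reduction. They conjectured that each of them takes an admissible module, in the sense of \cite{KW}, either to zero or to a simple module placed in one cohomological degree.

\subsection{} Arakawa \cite{A04}, \cite{A07} proved the conjecture for $\Psi^-$. He also treated $\Psi^+$ under a nonintegrality assumption which forces the cohomology into degree zero. The remaining cases were settled by Dhillon \cite{Dh}, who corrected the predicted degree and allowed an arbitrary spectral flow.

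Dhillon's proof deduces the general case from Arakawa's theorem on $\Psi^-$. The deduction uses the action of twisted D-modules on the loop group on the category of $\gk$-modules. Each reduction is identified with a Whittaker sheaf on the affine flag variety, and this sheaf is factored inside a twisted affine Hecke category.

\subsection{} The purpose of this paper is to carry out the deduction directly on the BRST complex. Two elementary lemmas, on Cartan's formula and on $\fsl_2$, describe what happens when the spectral flow changes by one simple reflection. The theorem then follows by induction on length.

\section{Statement of Results}

\subsection{} Fix a noncritical level $\kappa$. Let $\ft$ be the finite Cartan subalgebra, and for $\lambda \in \ft^*$ let $L_\lambda$ be the simple $\gk$-module of highest weight $\lambda$. The weight $\lambda$ is \emph{dominant} if $\langle \lambda + \rho, \cbeta \rangle \notin \Z^{<0}$ for all positive real affine roots $\beta$. It is \emph{regular dominant} if moreover none of these numbers is zero. Admissible weights are regular dominant by definition.

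\subsection{} \label{ss:good} Write $W_f$, $W$ and $W_\lambda$ for the finite, extended affine and integral Weyl groups, and $\ell_\lambda$ for the length function of the Coxeter group $W_\lambda$. A coweight $\cmu$ determines an element $e^{\cmu}$ of $W$ and a spectrally flowed reduction $\Psi^{\cmu}$, whose definition we recall in Section \ref{ss:flow}. One has $\Psi^0 = \Psi^-$ and $\Psi^{\crho} = \Psi^+$.

Following \cite{Dh}, call $(\cmu, \lambda)$ \emph{good} if $W_f \times W_\lambda$ acts freely on the double coset $W_f e^{\cmu} W_\lambda$. Let $w_-$ be an element of minimal length in this double coset. (It is unique, but we will not need this.) For a good pair there are unique $w_f \in W_f$ and $w_\lambda \in W_\lambda$ with
\[
 e^{\cmu} = w_f w_- w_\lambda.
\]
Simple highest weight $\sW$-modules are denoted by $L_{\pi(\nu)}$, where $\pi$ is the quotient of $\ft^*$ by the dot action of $W_f$.

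\subsection{} The main theorem is the following.

\begin{theo}[Dhillon] \label{t:main}
For every regular dominant weight $\lambda$ and every coweight $\cmu$,
\begin{equation} \label{e:main}
 \Psi^{\cmu}(L_\lambda) \simeq
 \begin{cases}
 L_{\pi(w_- \cdot \lambda)}[\ell_\lambda(w_\lambda)] & \text{if $(\cmu, \lambda)$ is good,} \\
 0 & \text{otherwise.}
 \end{cases}
\end{equation}
\end{theo}

\begin{re} \label{r:sing}
In \cite[Theorem 2.5.1]{Dh}, formula \eqref{e:main} is asserted for all dominant weights. The word `regular' cannot be omitted. Take $\kappa$ irrational, $\cmu = 0$ and $\lambda = -\rho|_{\ft}$. This weight is dominant and $W_\lambda = W_f$, so the pair is not good. Yet $\Psi^-(L_\lambda) \neq 0$ by Arakawa's Theorem \ref{t:arakawa}. The nonvanishing clause also fails, see Example \ref{x:sl2}. Regularity enters the argument of \cite[\S 5.6]{Dh} where $L_\lambda$ is taken to be equivariant for a minimal parahoric subgroup.
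\end{re}

\subsection{} \label{ss:P} We will prove a statement which makes sense for every weight, and which shows how much regularity is needed. Let $w$ be the shortest element of $W_f e^{\cmu}$, and write $\Psi^w$ for $\Psi^{\cmu}$. There is a unique factorization
\begin{equation} \label{e:uy}
 w = uy, \qquad y \in W_\lambda, \qquad u\Phi_\lambda^+ \subset \Phi^+,
\end{equation}
where $\Phi^+$ is the set of positive real roots and $\Phi_\lambda^+$ consists of those integral for $\lambda$. Consider the following condition on $(w, \lambda)$.
\begin{itemize}
 \item[(P)] One has $\langle \lambda + \rho, \cbeta \rangle > 0$ for each simple root $\beta$ of $\Phi_\lambda^+$ whose reflection occurs in a reduced expression of $y$ in $W_\lambda$.
\end{itemize}
If $\lambda$ is regular dominant, then (P) holds for all $w$.

\begin{theo} \label{t:general}
Let $\lambda \in \ft^*$ be arbitrary, and let $w = uy$ be as above.
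\begin{enumerate}
 \item If \textup{(P)} holds, then $\Psi^w(L_\lambda) \simeq \Psi^-(L_{u \cdot \lambda})[\ell_\lambda(y)]$.
 \item If \textup{(P)} fails, then $\Psi^w(L_\lambda)$ has no cohomology in degree $-\ell_\lambda(y)$.
\end{enumerate}
In particular, for a good pair $(\cmu, \lambda)$, formula \eqref{e:main} holds if and only if \textup{(P)} does.
\end{theo}

Part (1) is the whole passage from the minus reduction to a general one, and its proof does not use Arakawa's theorem. We do not compute the remaining cohomology when (P) fails.

\subsection{} Here is the idea of the proof. Up to a shift, $\Psi^w$ is $\Psi^-$ applied to a module twisted by $w$. Let $s$ be a simple reflection with $\ell(ws) < \ell(w)$, and let $F$ be the corresponding negative root vector. If $F$ acts locally nilpotently on $L_\lambda$, then twisting by $s$ does not change $L_\lambda$, and we may cancel $s$ at the cost of a shift. If instead $s$ is not integral, then $L_\lambda$ embeds in its localization $L_\lambda[F^{-1}]$, and the quotient is a twist of $L_{s \cdot \lambda}$. By Cartan's formula, $F$ plus a locally nilpotent operator is null-homotopic on the BRST complex. So $\Psi^w$ kills the localization, and we may again cancel $s$, this time replacing $\lambda$ by $s \cdot \lambda$.

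\subsection{} Several ingredients come from earlier work. The plan of comparing with $\Psi^-$ through twisting functors, treating integral and nonintegral reflections differently, is that of \cite{Dh}, where the relation between reductions and these functors is traced to Frenkel--Gaitsgory \cite{FG}. The quotient $M[F^{-1}]/M$, twisted by $s$, is Arkhipov's twisting functor \cite{Ark}, \cite{AL}. Its behavior on simple modules is known: see \cite[\S 3]{A04} for nonintegral reflections, and \cite{AS}, \cite{A14} for integral ones. We prove the little we need in Lemma \ref{l:sl2}.

What we add is the use of the acyclicity of the localization to make the comparison on the BRST complex itself, one simple reflection of $W$ at a time. No braid relations and no functors attached to simple reflections of $W_\lambda$ are then required. No result of \cite{Dh} is used.

\subsection{} Section \ref{s:prelim} fixes conventions. Section \ref{s:loc} treats a single reflection. Section \ref{s:fkw} contains the induction and the proof of Theorem \ref{t:main}, followed by a discussion of singular weights.

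\section{Notation and preliminaries} \label{s:prelim}

The material in this section is standard. The ground field $k$ is algebraically closed of characteristic zero.

\subsection{Affine Lie algebras}

\subsubsection{} Let $G$ be a simple adjoint group with Lie algebra $\fg$, maximal torus $T$, roots $\Phi_f$ and positive roots $\Phi_f^+$. Let $\g = \fg[t, t^{-1}] \oplus kK$ be its affine Lie algebra, and let $U$ be the enveloping algebra of $\g$. Its real roots form the set $\Phi = \Phi_f + \Z\delta$, with root vectors $x_{\gamma + n\delta} = x_\gamma t^n$. The root $\gamma + n \delta$ is positive if $n > 0$, or if $n = 0$ and $\gamma \in \Phi_f^+$.

By a \emph{module} we mean a smooth $\g$-module on which $K$ acts by $\kappa \neq -h^\vee$ and $\ft$ acts semisimply. Weights $\lambda \in \ft^*$ are extended to $\ft \oplus kK$ by $K \mapsto \kappa$. The functional $\rho$ equals $1$ on each simple affine coroot. By the Sugawara construction, all submodules of a Verma module are graded by the affine root lattice. Thus $L_\lambda$ is the only simple module containing a highest weight vector of weight $\lambda$.

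\subsubsection{} The group $W$ is the semidirect product of $W_f$ and the coweight lattice. It fixes $\delta$, and $e^{\cmu}\gamma = \gamma + \langle \gamma, \cmu \rangle \delta$ for $\gamma \in \Phi_f$. The dot action is $w \cdot \lambda = w(\lambda + \rho) - \rho$.

Each $w \in W$ lifts to an automorphism $\dot{w}$ of $\g$, given by an element of $N_G(T) t^{\cmu}$ for some $\cmu$. It takes $x_\beta$ to a nonzero multiple of $x_{w\beta}$. For a module $M$, let $w_*M$ be the module with the same underlying space, on which $\dot{w}(x)$ acts as $x$ does on $M$. The lift is unique up to $T$, and twisting by $T$ preserves the isomorphism class of a weight module. Hence $(w_1w_2)_*M \simeq w_{1*}w_{2*}M$.

\subsection{Weyl groups}

\subsubsection{} \label{sss:weyl} The length $\ell(w)$ is the number of positive real roots which $w$ makes negative. If $\beta$ is one of them, then $\ell(ws_\beta) < \ell(w)$. If $\ell(w) > 0$, one of them is a simple root $\alpha$, and then $\ell(ws_\alpha) = \ell(w) - 1$. A simple reflection $s_\alpha$ permutes $\Phi^+ \setminus \{\alpha\}$, and $W_f$ permutes $\Phi^+ \setminus \Phi_f$. The shortest elements of the cosets $W_f w$ form the set
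\[
 \Wf = \{ w \in W : w^{-1}\Phi_f^+ \subset \Phi^+ \}.
\]

\subsubsection{} \label{sss:integral} Put $\Phi_\lambda = \{\beta \in \Phi : \langle \lambda + \rho, \cbeta \rangle \in \Z\}$ and $\Phi_\lambda^+ = \Phi_\lambda \cap \Phi^+$. Note that $w\Phi_\lambda = \Phi_{w \cdot \lambda}$. The reflections in $\Phi_\lambda$ generate $W_\lambda$. This is a Coxeter group, and $\ell_\lambda(y)$ is the number of roots in $\Phi_\lambda^+$ which $y$ makes negative \cite[\S 2]{KT}. A simple root of $\Phi^+$ which lies in $\Phi_\lambda$ is simple in $\Phi_\lambda^+$.

The factorization \eqref{e:uy} follows at once. Any $u$ of minimal length in $wW_\lambda$ satisfies $u\Phi_\lambda^+ \subset \Phi^+$, by Section \ref{sss:weyl}. If $uz$ does too, with $z \in W_\lambda$, then $z$ preserves $\Phi_\lambda^+$, so $z = 1$.

\subsection{The minus reduction}

\subsubsection{} \label{sss:brst} Let $\fn \subset \fg$ be the span of the negative root spaces. The loop algebra $L\fn = \fn[t, t^{-1}]$ has the basis $x_\beta$, $\beta \in R$, where $R = -\Phi_f^+ + \Z\delta$. Write $[x_\gamma, x_\eta] = c_{\gamma\eta}x_{\gamma + \eta}$ for $\gamma, \eta \in R$, with $c_{\gamma\eta} = 0$ if $\gamma + \eta \notin R$. Let $\psi$ be a character of $L\fn$ with $\psi(x_\beta) \neq 0$ exactly when $-\beta$ is a finite simple root.

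Consider the Clifford algebra with generators $\iota_\beta$, $\epsilon_\beta$, for $\beta \in R$, of cohomological degrees $-1$, $1$. The only nonzero anticommutators of generators are $\{\iota_\beta, \epsilon_\beta\} = 1$. Its Fock module $\sF$ is generated by a vector of degree zero which is killed by $\iota_\beta$ for $\beta > 0$ and by $\epsilon_\beta$ for $\beta < 0$. Give $\iota_\beta$ the weight $\beta$ and $\epsilon_\beta$ the weight $-\beta$, in the affine root lattice. Then every weight of $\sF$ is a sum of negative roots.

The minus reduction $\Psi^-(M)$ is the complex $M \otimes \sF$ with differential
\begin{equation} \label{e:D}
 D = \sum_{\gamma \in R} \big(x_\gamma + \psi(x_\gamma)\big) \otimes \epsilon_\gamma - \frac{1}{2} \sum_{\gamma, \eta \in R} c_{\gamma\eta} \otimes \epsilon_\gamma \epsilon_\eta \iota_{\gamma + \eta}.
\end{equation}
It is a complex of $\sW$-modules, functorially in $M$, see \cite{FKW} and \cite[Chapter 15]{FBZ}. Short exact sequences of modules give short exact sequences of complexes. Isomorphisms between reductions are understood in the derived category of $\sW$-modules.\footnote{In \cite{Dh} the target is Raskin's renormalized derived category, which has the same bounded below objects. This makes no difference here, since the reductions of $L_\lambda$ are bounded below in that category. Indeed, averaging into a sufficiently deep step of the adolescent Whittaker filtration of \cite{Ras} is left $t$-exact, and the inclusion of that step is $t$-exact up to a shift.}

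\subsubsection{} Call $\nu \in \ft^*$ \emph{finite antidominant} if $\langle \nu + \rho, \check{\gamma} \rangle \notin \Z^{>0}$ for all $\gamma \in \Phi_f^+$. The one substantial result we quote is the following. It is also the starting point of \cite{Dh}.

\begin{theo}[{Arakawa \cite[Main Theorem 1]{A07}}] \label{t:arakawa}
If $M$ is a highest weight module, then $H^i\Psi^-(M) = 0$ for $i \neq 0$. For any $\nu \in \ft^*$, the module $H^0\Psi^-(L_\nu)$ is the simple module $L_{\pi(\nu)}$ if $\nu$ is finite antidominant, and is zero otherwise.
\end{theo}

We label simple $\sW$-modules as in \cite{Dh}. The labels in \cite{A07} differ by $-w_\circ$, where $w_\circ$ is the longest element of $W_f$. The theorem is proved there over $\mathbb{C}$. It holds over $k$ because the data are defined over a finitely generated field.

\subsection{Spectral flow} \label{ss:flow}
For $w \in \Wf$ set
\begin{equation} \label{e:flow}
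 \Psi^w(M) := \Psi^-(w_*M)[\ell(w)].
\end{equation}
By definition $\Psi^{\cmu} = \Psi^w$, where $w$ is the element of $\Wf$ in $W_f e^{\cmu}$. This is the functor of \cite[\S 4.4]{Dh}. There it is written as the shift by $[\ell(w_\circ w)]$ of $\Psi^-(w_*M)[-\ell(w_\circ)]$, and $\ell(w_\circ w) = \ell(w_\circ) + \ell(w)$. For $\cmu = \crho$ one has $w = w_\circ e^{\crho}$, and \eqref{e:flow} is the plus reduction with its usual grading.

\subsection{Ore localization} \label{ss:ore}
Let $\alpha$ be a simple affine root, with $\fsl_2$-triple $(E, \calpha, F)$. As $\ad F$ is nilpotent on $\g$, the powers of $F$ form an Ore set in $U$, cf. \cite[\S 4]{Mat}. The localization $U[F^{-1}]$ is the union of the subspaces $UF^{-n}$, and also of the subspaces $F^{-n}U$. For $x \in \g$ and $n \geqslant 1$ one has the finite expansion
\begin{equation} \label{e:commute}
 xF^{-n} = \sum_{j \geqslant 0} \binom{n + j - 1}{j} F^{-n-j} (\ad F)^j(x).
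\end{equation}
For a module $M$, put $M[F^{-1}] = U[F^{-1}] \otimes_U M$. By \eqref{e:commute} it is smooth and $\ft$-semisimple, so it is again a module. The kernel of $M \to M[F^{-1}]$ consists of the vectors killed by a power of $F$.

\section{Spectral flow and localization} \label{s:loc}

In this section we compare $\Psi^w$ with $\Psi^{ws}$ for a simple reflection $s$. We first prove a vanishing lemma for the BRST complex, then a lemma on simple modules, and combine them in Proposition \ref{p:step}. Throughout, $\alpha$ is a simple affine root, $s = s_\alpha$, and $(E, \calpha, F)$ is as in Section \ref{ss:ore}.

\subsection{} We begin with the vanishing lemma.

\begin{lemma} \label{l:cartan}
Let $\beta \in R$ be a positive root. If $x_\beta$ acts bijectively on a module $M$, then $\Psi^-(M)$ is acyclic.
\end{lemma}

\begin{proof}
Since $\beta$ is positive, $\psi(x_\beta) = 0$. So \eqref{e:D} gives Cartan's formula
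\[
 \{D, 1 \otimes \iota_\beta\} = x_\beta \otimes 1 + 1 \otimes \theta, \qquad \theta = -\sum_{\eta \in R} c_{\beta\eta}\, \epsilon_\eta \iota_{\beta + \eta}.
\]
The operator $\theta$ raises weights in $\sF$ by $\beta$. These weights are sums of negative roots, so $\theta$ is locally nilpotent. Hence $x_\beta \otimes 1 + 1 \otimes \theta$ is invertible, with inverse $\sum_{j \geqslant 0} (-1)^j x_\beta^{-j-1} \otimes \theta^j$. A complex with a null-homotopic automorphism is acyclic.
\end{proof}

\subsection{} Next we describe the effect of $s$ on a simple module.

\begin{lemma} \label{l:sl2}
Put $L = L_\lambda$ and $a = \langle \lambda + \rho, \calpha \rangle$.
\begin{enumerate}
 \item If $a \in \Z^{>0}$, then $s_*L \simeq L$.
 \item If $a \notin \Z$, then $L$ embeds in $L[F^{-1}]$, and $s_*\big(L[F^{-1}]/L\big) \simeq L_{s \cdot \lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v \in L$ be a highest weight vector.

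(1) The vector $F^a v$ is singular, hence zero. So $F$, like $E$, acts locally nilpotently on $L$. The operator $\exp(E)\exp(-F)\exp(E)$ is then an isomorphism $s_*L \simeq L$, cf. \cite[\S 3.8]{Kac}.

(2) On $L$, the operator $E$ is locally nilpotent and $\calpha$ is semisimple with nonintegral eigenvalues. So $L$ is a direct sum of simple Verma modules for $\fsl_2$. In particular $F$ is injective on $L$, and $L = \ker E \oplus FL$.

We show that $Q = L[F^{-1}]/L$ is simple. Let $N \subset L[F^{-1}]$ be a submodule strictly containing $L$. Choose a weight vector $z \in N \setminus L$ with $Fz \in L$. Subtracting a vector of $L$ from $z$, we may assume that $m = Fz$ lies in $\ker E$. Then $m \neq 0$. If $b \notin \Z$ is the eigenvalue of $\calpha$ on $m$, then
\[
 EF^{-n}m = -n(b + n + 1)F^{-n-1}m.
\]
The coefficient is nonzero for $n \geqslant 1$, and $F^{-1}m \in N$. So $N$ contains every $F^{-n}m$, and therefore contains $U[F^{-1}]m$. This is all of $L[F^{-1}]$, because $Um = L$.

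It remains to find the highest weight. The image $v'$ of $F^{-1}v$ in $Q$ is nonzero, has weight $\lambda + \alpha$, and is killed by $F$. Let $\fu$ be the sum of all positive root spaces, real and imaginary, other than $kE$. It is stable under $\ad F$ and $\dot{s}$. By \eqref{e:commute}, $\fu$ kills $v'$. Thus in $s_*Q$ the vector $v'$ is killed by $kE \oplus \fu$, and has weight $s(\lambda + \alpha) = s \cdot \lambda$.
\end{proof}

\subsection{} We can now remove a simple reflection from $w$.

\begin{pro} \label{p:step}
Suppose that $w \in \Wf$ and $w\alpha < 0$. Then $ws \in \Wf$, and for every module $M$,
\begin{equation} \label{e:two}
 \Psi^w(M) \simeq \Psi^{ws}(s_*M)[1] \qquad \text{and} \qquad \Psi^w\big(M[F^{-1}]\big) \simeq 0.
\end{equation}
Consequently,
\begin{equation} \label{e:step}
 \Psi^w(L_\lambda) \simeq
 \begin{cases}
 \Psi^{ws}(L_\lambda)[1] & \text{if } \langle \lambda + \rho, \calpha \rangle \in \Z^{>0}, \\
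 \Psi^{ws}(L_{s \cdot \lambda}) & \text{if } \langle \lambda + \rho, \calpha \rangle \notin \Z.
 \end{cases}
\end{equation}
\end{pro}

\begin{proof}
For $\gamma \in \Phi_f^+$, the root $w^{-1}\gamma$ is positive and different from $\alpha$, so $sw^{-1}\gamma$ is positive. Hence $ws \in \Wf$. As $\ell(ws) = \ell(w) - 1$, the first isomorphism in \eqref{e:two} is the definition \eqref{e:flow}.

Put $\beta = -w\alpha$, a positive root with $w^{-1}\beta < 0$. A positive real root outside $R$ has the form $\gamma + n\delta$ with $\gamma \in \Phi_f^+$ and $n \geqslant 0$, and $w^{-1}$ keeps such a root positive. So $\beta \in R$. Now $x_\beta$ acts on $w_*(M[F^{-1}])$ as a nonzero multiple of $F$, hence bijectively. Lemma \ref{l:cartan} gives the second isomorphism in \eqref{e:two}.

The first case of \eqref{e:step} follows from \eqref{e:two} and Lemma \ref{l:sl2}(1). In the second case, apply $\Psi^w$ to
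\[
 0 \to L_\lambda \to L_\lambda[F^{-1}] \to Q \to 0.
\]
By \eqref{e:two} and Lemma \ref{l:sl2}(2), we get $\Psi^w(L_\lambda) \simeq \Psi^w(Q)[-1] \simeq \Psi^{ws}(s_*Q) \simeq \Psi^{ws}(L_{s \cdot \lambda})$.
\end{proof}

\section{The Frenkel--Kac--Wakimoto conjecture} \label{s:fkw}

We first iterate Proposition \ref{p:step}, and then rewrite the answer in terms of double cosets. This proves Theorem \ref{t:main}. The last two subsections concern weights which fail (P), and are not needed for that theorem.

\subsection{} \label{ss:induction} We start with the induction.

\begin{proof}[Proof of Theorem \ref{t:general}(1)]
We use induction on $\ell(w)$, for all $\lambda$ at once. If $\ell(w) = 0$, then $w$ permutes the simple roots and fixes $\rho$. So $u = w$, $y = 1$ and $w_*L_\lambda \simeq L_{w \cdot \lambda}$, as required. Otherwise choose a simple root $\alpha$ with $w\alpha < 0$, and put $s = s_\alpha$.

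\emph{Case 1: $\alpha \notin \Phi_\lambda$.} Then $s$ maps $\Phi_\lambda^+$ onto $\Phi_{s \cdot \lambda}^+$, so conjugation by $s$ is an isomorphism of Coxeter systems $W_\lambda \simeq W_{s \cdot \lambda}$. The factorization \eqref{e:uy} for the pair $(ws, s \cdot \lambda)$ is $ws = (us)(sys)$. We have
\[
 (us) \cdot (s \cdot \lambda) = u \cdot \lambda, \qquad \ell_{s \cdot \lambda}(sys) = \ell_\lambda(y),
\]
and (P) holds for $(ws, s \cdot \lambda)$ if and only if it holds for $(w, \lambda)$. The second case of \eqref{e:step} completes the inductive step.

\emph{Case 2: $\alpha \in \Phi_\lambda$.} Then $s$ is a simple reflection of $W_\lambda$. Since $u$ preserves the signs of roots in $\Phi_\lambda$, we have $y\alpha < 0$, and so
\[
 \ell_\lambda(ys) = \ell_\lambda(y) - 1.
\]
The factorization \eqref{e:uy} for $(ws, \lambda)$ is $ws = u(ys)$. Appending $s$ to a reduced expression of $ys$ gives one of $y$. Thus (P) holds for $(w, \lambda)$ if and only if it holds for $(ws, \lambda)$ and $\langle \lambda + \rho, \calpha \rangle > 0$. The first case of \eqref{e:step} completes the inductive step.
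\end{proof}

\subsection{} Now let $w$ be the element of $\Wf$ in $W_f e^{\cmu}$, and compare $w = uy$ with the factorization of Section \ref{ss:good}. Here $\lambda$ is still arbitrary.

\begin{lemma} \label{l:cosets}
The pair $(\cmu, \lambda)$ is good if and only if $\Phi_f \cap \Phi_{u \cdot \lambda}$ is empty. In that case $y = w_\lambda$ and $u \in W_f w_-$.
\end{lemma}

\begin{proof}
Let $x$ be any element of the double coset. Its stabilizer in $W_f \times W_\lambda$ is isomorphic to $W_f \cap xW_\lambda x^{-1} = W_f \cap W_{x \cdot \lambda}$. A root in $\Phi_f \cap \Phi_{x \cdot \lambda}$ gives a reflection in this group. Conversely, a nontrivial element of this group makes some root of $\Phi_{x \cdot \lambda}^+$ negative, and that root lies in $\Phi_f$ because the element lies in $W_f$. So the pair is good if and only if $\Phi_f \cap x\Phi_\lambda$ is empty. Taking $x = u$ gives the first claim.

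Suppose the pair is good, and write $w = zw_-w_\lambda$ with $z \in W_f$. As $w_-$ has minimal length in $w_-W_\lambda$, the set $w_-\Phi_\lambda^+$ consists of positive roots. It avoids $\Phi_f$, by the above with $x = w_-$. Hence $zw_-\Phi_\lambda^+ \subset \Phi^+$. The uniqueness of \eqref{e:uy} gives $u = zw_-$ and $y = w_\lambda$.
\end{proof}

\subsection{} \label{ss:proof} The main theorem follows.

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\lambda$ is regular dominant, (P) holds. By Theorem \ref{t:general}(1),
\[
 \Psi^{\cmu}(L_\lambda) \simeq \Psi^-(L_{u \cdot \lambda})[\ell_\lambda(y)].
\]
We evaluate the right-hand side with Lemma \ref{l:cosets} and Theorem \ref{t:arakawa}.

If the pair is good, no finite root is integral for $u \cdot \lambda$, so this weight is finite antidominant. We obtain $L_{\pi(u \cdot \lambda)}[\ell_\lambda(y)] = L_{\pi(w_- \cdot \lambda)}[\ell_\lambda(w_\lambda)]$.

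If it is not good, choose $\gamma \in \Phi_f^+ \cap \Phi_{u \cdot \lambda}$. Then $u^{-1}\gamma \in \Phi_\lambda^+$, so
\[
 \langle u \cdot \lambda + \rho, \check{\gamma} \rangle = \langle \lambda + \rho, u^{-1}\check{\gamma} \rangle \in \Z^{>0}.
\]
Thus $u \cdot \lambda$ is not finite antidominant, and we obtain zero.
\end{proof}

\subsection{} To prove the rest of Theorem \ref{t:general} we need the bound on cohomological amplitude from \cite[\S 5.5]{Dh}, which the same induction gives.

Let $\OO^\lambda$ be the category of modules whose weights differ from $\lambda$ by elements of the finite root lattice, and in which each vector is killed by a power of the sum of the positive root spaces. Such a module is a directed union of finite extensions of highest weight modules. So by Theorem \ref{t:arakawa}, its minus reduction has cohomology only in degree zero.

\begin{pro} \label{p:amplitude}
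Let $w = uy \in \Wf$ be as in \eqref{e:uy}, and let $M \in \OO^\lambda$. Then $H^i\Psi^w(M) = 0$ unless $-\ell_\lambda(y) \leqslant i \leqslant 0$.
\end{pro}

\begin{proof}
If $\ell(w) = 0$, then $w_*M \in \OO^{w \cdot \lambda}$ and the claim was just noted. Otherwise take $\alpha$ and $s$ as in Section \ref{ss:induction}. Let $M'$ and $M''$ be the kernel and cokernel of $M \to M[F^{-1}]$. By \eqref{e:two} we have $\Psi^w(M/M') \simeq \Psi^{ws}(s_*M'')$, and hence an exact sequence
\begin{equation} \label{e:les}
 H^{i+1}\Psi^{ws}(s_*M') \to H^i\Psi^w(M) \to H^i\Psi^{ws}(s_*M'').
\end{equation}
Both $E$ and $F$ are locally nilpotent on $M'$. So $s_*M' \simeq M'$, and $M' = 0$ if $\alpha \notin \Phi_\lambda$. With $\fu$ as in the proof of Lemma \ref{l:sl2}, formula \eqref{e:commute} shows that each vector of $M''$ is killed by a power of $\fu$. Moreover $F$ is locally nilpotent on $M''$ and $\ad F$ is nilpotent on $\fu$. It follows that $s_*M'' \in \OO^{s \cdot \lambda}$.

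In Case 1 of Section \ref{ss:induction}, the left term of \eqref{e:les} vanishes and $\ell_\lambda(y)$ is unchanged. In Case 2, we have $\OO^{s \cdot \lambda} = \OO^\lambda$ and $\ell_\lambda(y)$ drops by one. Either way the claim follows by induction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:general}]
Suppose (P) fails. Then $\ell(w) > 0$. Take $\alpha$ as before and put $a = \langle \lambda + \rho, \calpha \rangle$. If $a \notin \Z^{\leqslant 0}$, then (P) also fails for the shorter pair in Section \ref{ss:induction}, and (2) follows from \eqref{e:step} by induction. If $a \in \Z^{\leqslant 0}$, no power of $F$ kills the highest weight vector. As $L_\lambda$ is simple, $M' = 0$ for $M = L_\lambda$. We are in Case 2, so Proposition \ref{p:amplitude} shows that the right term of \eqref{e:les} vanishes for $i = -\ell_\lambda(y)$. This proves (2).

Finally, let $(\cmu, \lambda)$ be good. If (P) holds, the argument for good pairs in Section \ref{ss:proof} applies and gives \eqref{e:main}. If (P) fails, then (2) contradicts \eqref{e:main}, since $y = w_\lambda$.
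\end{proof}

\subsection{} We close with two singular dominant weights. In both examples $\kappa$ is irrational and $w = s_0$ is the affine simple reflection. They contradict \eqref{e:main}, and also the variant in \cite[\S 5.6]{Dh}, in which goodness is replaced by the finite antidominance of $u \cdot \lambda$.

\begin{ex} \label{x:sl2}
Let $\fg = \fsl_2$ and $\langle \lambda + \rho, \calpha_0 \rangle = 0$. Then $\Phi_\lambda^+ = \{\alpha_0\}$, so $\lambda$ is dominant, $u = 1$ and $y = s_0$. The pair is good, and the predicted answer is $L_{\pi(\lambda)}[1]$. But (P) fails, so $H^{-1}\Psi^w(L_\lambda) = 0$.
\end{ex}

\begin{ex}
Let $\fg = \fsl_3$, with affine Chevalley generators $E_i$, $F_i$. Suppose $\langle \lambda + \rho, \calpha_0 \rangle = 0$ and $\langle \lambda + \rho, \calpha_1 \rangle = 1$. Then $\Phi_\lambda^+ = \{\alpha_0, \alpha_1, \alpha_0 + \alpha_1\}$, so $\lambda$ is dominant. Here $u = 1$ and $\lambda$ is not finite antidominant, so the predicted answer is zero.

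As $F_0$ is injective on $L = L_\lambda$, \eqref{e:two} gives $\Psi^w(L) \simeq \Psi^-(N)$, where $N = s_{0*}(L[F_0^{-1}]/L)$. As in Lemma \ref{l:sl2}, the class $v'$ of $F_0^{-1}v$ is a highest weight vector in $N$ of weight $s_0 \cdot \lambda = \lambda$. The element $F_1$ acts on $N$ through a nonzero multiple of $[F_0, F_1]$, which commutes with $F_0$. Since $F_1v = 0$, the vector $F_1v'$ is a nonzero multiple of the class of $F_0^{-1}F_1F_0v$.

Now $F_1F_0v \neq 0$, because $E_1F_1F_0v = F_0v$. It does not lie in $F_0L$, since by the grading it would then be a multiple of $F_0F_1v = 0$. So $F_1v'$ is a nonzero singular vector, and $L_{s_1 \cdot \lambda}$ is a subquotient of $N$. The weight $s_1 \cdot \lambda$ is finite antidominant. By Theorem \ref{t:arakawa} and the exactness of $H^0\Psi^-$ on $\OO^\lambda$, we conclude that $\Psi^w(L_\lambda) \neq 0$.
\end{ex}

\end{document}
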